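# Sharp growth conditions for initial blow-up bounds in semilinear parabolic inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which nondecreasing functions $f$ force the nonnegative solutions of $0\le u_t-\Delta u\le f(u)$ to satisfy an a priori bound as $t\to0^+$. On compact subsets of an open set in $\mathbb R^n$, a bound exists if and only if $\int^\infty (s/f(s))^{n/2}ds=\infty$ and $f(s)^{n-1}=O(s^{n+1})$. Thus bounds persist beyond the critical growth $s^{1+2/n}$ of Taliaferro's theorem. We prove the corresponding characterization for the Dirichlet problem and find the optimal rates for regular $f$. We also obtain a sharp exponential boundary estimate at the endpoint $p=1+2/n$.

## 1. Introduction

Let $n\ge1$ and $H=\partial_t-\Delta$. Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing and not identically zero. We consider nonnegative solutions $u\in C^{2,1}(\Omega\times(0,1))$ of
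$$0\le Hu\le f(u)\tag{1.1}$$
in two settings.

* **Interior problem (I).** The set $\Omega\subset\mathbb R^n$ is nonempty and open. We put $N=n$ and $S(t)=\max_K u(\cdot,t)$, where $K\subset\Omega$ is compact.
* **Dirichlet problem (D).** The set $\Omega$ is a bounded $C^2$ domain, and $u$ extends continuously by $0$ to $\partial\Omega\times(0,1)$. We put $N=n+1$, $S(t)=\max_{\overline\Omega}u(\cdot,t)$ and $\rho(x)=\operatorname{dist}(x,\partial\Omega)$.

An *a priori bound* is a continuous function $\psi:(0,1)\to(0,\infty)$ such that $S(t)=O(\psi(t))$ as $t\to0^+$ for every solution and, in (I), for every $K$. The implied constant may depend on $u$ and $K$.

### Previous results

Taliaferro [2, Theorem 1.1] proved that $t^{-n/2}$ is an a priori bound for (I) when $f(s)=(1+s)^{1+2/n}$. This extended his work [1], which gave nearly optimal conditions on $f$ for solutions with an isolated singularity. By [1], there is no a priori bound when $f(s)=s^p$ with $p>1+2/n$.

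For (D) with $f(s)=(1+s)^p$ and $1<p<1+2/(n+1)$, he proved in [2, Theorem 1.3] that
$$u(x,t)\le C\Big(\frac{\rho(x)}{\sqrt t}\wedge1\Big)t^{-(n+1)/2}\qquad\text{in }\Omega\times(0,1/2).\tag{1.2}$$
The expanded journal version [3] obtains a pointwise bound on all of $\Omega$ for every $p<1+2/n$. Later work treats systems [4] and nonlocal inequalities [5].

To my knowledge, no bound for (I) was known when $f(s)/s^{1+2/n}$ is unbounded, no exact criterion was known outside the scale of powers, and no bound on all of $\Omega$ was known for (D) at $p=1+2/n$. An exact characterization of nondecreasing nonlinearities is known for a different question, local existence in $L^q$ for the equation $Hu=f(u)$; see [6].

### New results

Fix $s_0>0$ with $f(s_0)>0$, and set
$$\ell(s)=\Big(\frac{s}{f(\max\{s,s_0\})}\Big)^{1/2},\qquad F(s)=\int_0^s\ell(s')^N\,ds'.$$

**Theorem 1 (existence of a bound).**

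(a) Problem (I) has an a priori bound if and only if
$$\int^\infty\Big(\frac s{f(s)}\Big)^{n/2}ds=\infty\quad\text{and}\quad f(s)^{n-1}=O(s^{n+1})\ \text{ as }s\to\infty.$$

(b) Problem (D) has an a priori bound if and only if
$$\int^\infty\Big(\frac s{f(s)}\Big)^{(n+1)/2}ds=\infty\quad\text{and}\quad f(s)^{n-1}=o(s^{n+1})\ \text{ as }s\to\infty.$$

No continuity, convexity or doubling property of $f$ is assumed. The pointwise conditions are automatic when $n=1$. When $n\ge2$ they do not follow from the integral conditions: a step function with sufficiently long plateaus satisfies the integral conditions however large its jumps are.

**Theorem 2 (the linear rate).** In either problem, $t^{-N/2}$ is an a priori bound if and only if $f(s)=O(s^{1+2/N})$. In (D), this is also equivalent to the validity of (1.2) for all solutions.

For powers, this says that (1.2) holds exactly when $p\le1+2/(n+1)$, which is the question asked in [2]. In view of [3], I claim no priority for statements about powers $p<1+2/n$.

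**Theorem 3 (optimal rates beyond the critical power).** Suppose $F(\infty)=\infty$. Suppose that, for large $s$, the function $f(s)/s^{1+2/N}$ is nondecreasing and unbounded, and $f(s)/s^q$ is nonincreasing for some $q$ with $q(n-1)<n+1$. Then, in either problem, every solution satisfies
$$F(S(t))\le F(t^{-N/2})+o(1)\qquad\text{as }t\to0^+.$$
Conversely, for every positive function $\omega$ with $\omega(0^+)=0$, there are a solution and times $T_j\to0$ such that $F(S(T_j))\ge F(T_j^{-N/2})+\omega(T_j)$.

For example, $f(s)=s^{1+2/N}\log^\beta(e+s)$ gives the following.

| Range of $\beta$ | Optimal estimate |
|---|---|
| $\beta=0$ | $S(t)=O(t^{-N/2})$ |
| $0<\beta\le 2/N$ | $S(t)\le t^{-N/2}\exp\big(o((\log\frac1t)^{\beta N/2})\big)$ |
| $\beta>2/N$ | no a priori bound |

**Theorem 4 (the Dirichlet endpoint).** Every solution of (D) with $f(s)=(1+s)^{1+2/n}$ satisfies
$$u(x,t)\le\frac{C}{\rho(x)\,(\rho(x)\wedge\sqrt t)^n}\exp\Big(\frac{\varepsilon(t)}{\rho(x)}\Big)\qquad\text{in }\Omega\times(0,1/2),$$
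where $\varepsilon(t)\to0$ as $t\to0^+$. Conversely, for every positive $\omega$ with $\omega(0^+)=0$, there are a solution of (D) with $f(s)=s^{1+2/n}$ and points $(y_j,T_j)$ such that
$$T_j\to0,\qquad \rho(y_j)\asymp\sqrt{T_j},\qquad u(y_j,T_j)\ge\exp\big(\omega(T_j)/\rho(y_j)\big).$$

### Method

The length $\ell(s)$ is roughly the least width of a self-sustaining spike of height $s$. Doubling the height of such a spike uses source mass $s\ell(s)^n$, and moving it a unit distance uses $s\ell(s)^{n-1}$. At a Dirichlet boundary, mass is weighted by $\rho$. There, doubling uses $s\ell(s)^{n+1}$, and maintaining the spike for unit time uses $s\ell(s)^{n-1}$. These four costs explain the four conditions in Theorem 1.

The Moser iteration of [2] is replaced by two lemmas. Lemma 5 combines De Giorgi-type truncation with a Hedberg-type splitting of the heat potential (compare [4]). Lemma 6 uses the doubling argument of Poláčik, Quittner and Souplet [7], and traces concentration backward in time, an idea used for the Navier–Stokes equations by Tao [8]. The mass bounds come from [2], and building large solutions by superposing concentrated sources goes back to [1].

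## 2. Preliminaries

For the upper bounds we replace $f(s)$ by $f(\max\{s,s_0\})$, so that $f(s)=s/\ell(s)^2$ for all $s>0$. The examples will use only levels $s\ge s_0$.

Put
$$m(s)=s\,\ell(s)^N,\qquad \lambda(M)=\inf_{s\ge M}s\,\ell(s)^{n-1}.$$
The pointwise conditions in Theorem 1(a) and 1(b) mean $\lambda(\infty)>0$ and $\lambda(\infty)=\infty$, respectively. Monotonicity of $f$ gives
$$\ell(s')\le(s'/s)^{1/2}\ell(s)\quad(s'\ge s),\qquad c\,[F(2s)-F(s)]\le m(s)\le C\,[F(s)-F(s/2)].\tag{2.1}$$

### Kernels

Write $z=(x,t)$ and $z'=(x',t')$. Let $\Phi$ be the Gaussian heat kernel and, in (D), let $G$ be the Dirichlet heat kernel of $\Omega$. The following notation treats both problems at once.

| | $X$ | $\Gamma(z,z')$ | $w$ | $d(z,z')$ | $\sigma$ |
|---|---|---|---|---|---|
| (I) | $\mathbb R^n$ | $\Phi(x-x',t-t')$ | $1$ | $\max\{\lvert x-x'\rvert,\lvert t-t'\rvert^{1/2}\}$ | $1$ |
| (D) | $\Omega$ | $G(x,x',t-t')$ | $\rho$ | $\lvert t-t'\rvert^{1/2}$ | $2$ |

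Here $\Gamma=0$ for $t'\ge t$. In both cases $N=n-1+\sigma$, and both $d$ and $d^\sigma$ satisfy the triangle inequality. Set
$$Q_h(z)=\{z'\in X\times\mathbb R:\ t'\le t,\ d(z,z')\le h\},\qquad \Gamma g(z)=\int\Gamma(z,z')g(z')\,dz'.$$

We use the standard estimate ([9, Lemma 1.3], quoted in the proof of [2, Lemma 2.2])
$$G(x,x',t)\le C\Big(\frac{\rho(x)}{\sqrt t}\wedge1\Big)\Big(\frac{\rho(x')}{\sqrt t}\wedge1\Big)t^{-n/2}e^{-|x-x'|^2/(Ct)},\qquad0<t\le T,\tag{2.2}$$
where $C=C(\Omega,T)$. Together with the exponential decay of the Dirichlet semigroup and the formula for $\Phi$, it gives, in both problems,
$$\int_X\Gamma(z,z')\,dx'\le1,\qquad\Gamma(z,z')\le C_0\,w(x')\,d(z,z')^{-N}.\tag{2.3}$$
These inequalities are preserved, with the same $C_0$, under parabolic dilation of $X\times\mathbb R$. If $g$ is bounded with bounded support, then $\Gamma g$ is bounded and continuous, and $H\Gamma g=g$ in distributions.

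### Mass bounds

Let $U$ be a ball compactly contained in $\Omega$ in (I), and let $U=\Omega$ in (D). Let $G_U(t)$ be its Dirichlet heat semigroup, with first eigenfunction $\varphi>0$ and first eigenvalue $\Lambda$. By the maximum principle, for $0<t<1/2$,
$$u(\tfrac12)\ge G_U(\tfrac12-t)u(t)+\int_t^{1/2}G_U(\tfrac12-t')Hu(t')\,dt'.$$
Multiplying by $\varphi$ and integrating gives
$$\int_U\varphi\,u(t)+\int_t^{1/2}\!\!\int_U\varphi\,Hu\le e^{\Lambda/2}\int_U\varphi\,u(\tfrac12).$$
In (D) we have $\varphi\asymp\rho$. Let $K'\subset\Omega$ be a compact neighbourhood of $K$ in (I), and let $K'=\Omega$ in (D). It follows that
$$\sup_{0<t\le1/2}\int_{K'}w\,u(t)<\infty,\qquad E(t):=t+\int_0^t\!\!\int_{K'}w\,Hu\longrightarrow0\quad\text{as }t\to0^+.\tag{2.4}$$

### Two elementary facts

*Maximum principle.* Let $W\subset\{t<t^*\}$ be bounded and open, and let $v\in C^{2,1}(W)\cap C(\overline W)$. If $Hv\le0$ in $W$ and $v\le0$ on $\partial W\cap\{t<t^*\}$, then $v\le0$. Indeed, $v-\epsilon/(t^*-t)$ cannot have a positive maximum.

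*Covering fact.* Let $\nu$ be a finite measure on $\mathbb R$. The union of any family of nondegenerate closed intervals $J$ with $\nu(J)\ge\alpha|J|$ has outer measure at most $5\nu(\mathbb R)/\alpha$. This follows from Vitali's covering lemma.

## 3. Two lemmas

The first lemma bounds from below the mass needed to cross a range of levels.

**Lemma 5.** Let $u$ solve (I) or (D). Let $\mathcal C=\overline U\times[t_1,t_0]$, where $0<t_1<t_0<1$ and $U\subset\Omega$ is a bounded $C^2$ domain, with $\overline U\subset\Omega$ in (I). Let $M>0$, and let $W$ be a component of $\{z\in\mathcal C:u(z)>M\}$ that does not meet the parabolic boundary of $\mathcal C$. Then, for $z_0\in W$,
$$F(u(z_0))\le F(2M)+C\iint_Ww\,Hu,\qquad C=C(n,C_0).$$

*Proof.* Let $s=2^kM$, where $k\ge0$ and $2s\le u(z_0)$. The set $W\cap\{u\ge2s\}$ is compact. Choose a point $z^*=(x^*,t^*)$ in it with least time coordinate, and put
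$$W'=\{z\in W:\ u(z)>s,\ t<t^*\}.$$
This set is open and $z^*\in\overline{W'}$. We have $u<2s$ in $W'$ and $u=s$ on $\partial W'\cap\{t<t^*\}$.

Let $g=\mathbf 1_{W'}Hu$, so that $0\le g\le f(2s)$. The function $u-s-\Gamma g$ is caloric in $W'$, and it is nonpositive by the maximum principle. Evaluate it at $z^*$ and split the potential at time $t^*-h^2$. By (2.3),
$$s\le\Gamma g(z^*)\le h^2f(2s)+C_0h^{-N}\iint wg.$$
Take $h=\ell(2s)/2$, so that $h^2f(2s)=s/2$. By (2.1),
$$\iint_{W\cap\{s<u<2s\}}w\,Hu\ge c\,m(2s)\ge c'\,[F(4s)-F(2s)].$$
The sets on the left are disjoint as $k$ varies. If $u(z_0)\ge 2M$, the intervals $[2s,4s]$ cover $[2M,u(z_0)]$, and summing proves the lemma. If $u(z_0)<2M$, there is nothing to prove. ∎

The second lemma shows that a large value of a potential forces a definite amount of mass at a scale that is not too small. It applies up to the exponent
$$P=\frac{n+1}{n-1},$$
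which is larger than $1+2/n$.

**Lemma 6.** Let $n\ge2$. There is $\kappa=\kappa(n,C_0)>0$ with the following property. Let $g\ge0$ be bounded and measurable, with bounded support, and put $V=\Gamma g$ and $d\mu=wg\,dz$. Suppose $M,r>0$ and
$$V(z_0)\ge M,\qquad g\le Mr^{-2}\max\{1,V/M\}^P\quad\text{on }Q_r(z_0).$$
Then there is $h\ge r$ such that
$$\mu(Q_h(z_0))\ge\kappa Mr^{1/2}h^{N-1/2}.$$

*Proof.* By scaling, assume $M=r=1$. Suppose, for a contradiction, that
$$\mu(Q_h(z_0))<\kappa h^{N-1/2}\qquad\text{for all }h\ge1.\tag{3.1}$$
The constants $c_i,C_i,C$ below depend only on $n$ and $C_0$.

If $z\in Q_{1/2}(z_0)$ and $d(z_0,z')>1$, then $d(z,z')\ge d(z_0,z')/2$. A dyadic decomposition using (2.3) and (3.1) therefore gives, for small $\kappa$,
$$\int_{Q_1(z_0)^c}\Gamma(z,z')g(z')\,dz'\le C\kappa\sum_{k\ge0}2^{-k/2}\le\frac14\qquad\text{for }z\in Q_{1/2}(z_0).\tag{3.2}$$

*Step 1: peaks.* Put $\delta=2^{-n-1}$ and $a(z)=\delta V(z)^{-1/(n-1)}$. Call $z$ a *peak* if
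$$V(z)\ge1\qquad\text{and}\qquad V\le2^{n-1}V(z)\ \text{ on }Q_{a(z)}(z).$$

If $V(z)\ge1$, then $Q_{2a(z)}(z)$ contains a peak. Indeed, if $z$ is not a peak, move to a point of $Q_{a(z)}(z)$ where $V>2^{n-1}V(z)$, and repeat. Each move at least halves $a$, and the process stops because $V$ is bounded.

*Step 2: each peak has an earlier peak.* Fix $\eta>0$ with $\eta\sup g\le1/4$. We claim that for every peak $z=(x,t)\in Q_{1/2}(z_0)$ there are $h>0$ and a peak $z^+=(x^+,t^+)$ such that
$$\mu\big(Q_h(z)\cap Q_1(z_0)\big)\ge c_2h^\sigma,\qquad z^+\in Q_{C_2h}(z),\qquad t^+\le t-\eta,\tag{3.3}$$
where $C_2\ge1$.

Write $v=V(z)\ge1$ and $a=a(z)\le1/8$. Each of the following three regions contributes at most $v/4$ to the integral defining $V(z)$:

* the complement of $Q_1(z_0)$, by (3.2);
* the slab $t-\eta<t'\le t$, by the choice of $\eta$;
* the set $Q_a(z)$, whose contribution is at most $a^2(2^{n-1}v)^P=2^{n+1}\delta^2v$.

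Hence the sets
$$Y_k=\{z'\in Q_1(z_0):\ t'\le t-\eta,\ \ 2^{k-1}a<d(z,z')\le2^ka\},\qquad k\ge1,$$
together contribute at least $v/4$. For some $k$, with $h=2^ka$ and $c_1=\delta^{n-1}/4$, we then have
$$\int_{Y_k}\Gamma(z,z')g(z')\,dz'\ge2^{-k}\frac v4\ge2^{-k(n-1)}\frac v4=c_1h^{1-n}.$$
The two inequalities in (2.3) now give
$$\sup_{Y_k}g\ge c_1h^{-n-1},\qquad\mu(Y_k)\ge c_2h^{N+1-n}=c_2h^\sigma.$$

By (3.1), $c_2h^\sigma<\kappa$. For small $\kappa$ we can therefore choose $z'\in Y_k$ with
$$g(z')\ge\tfrac12c_1h^{-n-1}>1.$$
The hypothesis on $g$ implies $V(z')^P\ge g(z')$. Thus $V(z')>1$ and $a(z')\le Ch$. Step 1 applied at $z'$ supplies $z^+$, and (3.3) follows.

*Step 3: the chain uses too much mass.* By Step 1 there is a peak $z_1\in Q_{1/4}(z_0)$. As long as $z_i\in Q_{1/2}(z_0)$, define $z_{i+1}=z_i^+$, and let $h_i$ be the associated radius. Time decreases by at least $\eta$ at each step, so the chain leaves $Q_{1/2}(z_0)$ after finitely many steps.

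Let $\Pi(z)=d(z,z_0)^\sigma$, and let $\nu$ be the image under $\Pi$ of $\mu$ restricted to $Q_1(z_0)$. Let $J_i$ be the closed interval with centre $\Pi(z_i)$ and radius $(C_2h_i)^\sigma$. By the triangle inequality for $d^\sigma$, it contains $\Pi(Q_{C_2h_i}(z_i))$. So (3.3) gives
$$\Pi(z_{i+1})\in J_i,\qquad\nu(J_i)\ge c_3|J_i|.$$
The intervals $J_i$ therefore cover $[4^{-\sigma},2^{-\sigma}]$, which has length at least $3/16$. Since $\nu(\mathbb R)<\kappa$, the covering fact gives $3/16\le5\kappa/c_3$. This is false for small $\kappa$. ∎

## 4. The main estimate

**Proposition 7.** Let $u$ solve (I) or (D). Let $z_0=(x_0,t_0)\in\Omega\times(0,1)$, $0<4\tau<t_0$ and $R\ge\sqrt\tau$.

* In (I), let $U=B_{4R}(x_0)$ and assume $\overline U\subset\Omega$.
* In (D), let $U=\Omega$ and assume $R=\sqrt\tau\le\frac16\operatorname{diam}\Omega$.

Suppose $0<E\le A$ and
$$\int_{t_0-4\tau}^{t_0}\int_Uw\,Hu\le E,\qquad\sup_{t_0-4\tau\le t\le t_0}\int_Uw\,u(t)\le A.$$
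There is a constant $C_*$, depending only on $n$ and $C_0$, such that
$$M\ge C_*AR^{-N}(R^2/\tau)^{2n},\qquad\lambda(M)\ge C_*ER^{-\sigma}\tag{4.1}$$
imply
$$F(u(z_0))\le F(4M)+C_*E.\tag{4.2}$$

Note that in both problems (4.1) gives $M\ge C_*A\tau^{-N/2}$.

*Proof for $n\ge2$.* We find a cylinder containing $z_0$ such that $u\le2M$ on its parabolic boundary.

Let $g=Hu$ on $U\times[t_0-4\tau,t_0]$ and $g=0$ elsewhere. Put $V=\Gamma g$ and $d\mu=wg\,dz$, so that $\mu$ has mass at most $E$. For $i=1,2$, let
$$\mathcal C_i=\overline B_{iR}(x_0)\times[t_0-i\tau,t_0]\ \text{ in (I)},\qquad\mathcal C_i=\Omega\times[t_0-i\tau,t_0]\ \text{ in (D)}.$$

For large $C_*$ we have
$$u\le V+CA\tau^{-N/2}\le V+M\qquad\text{on }\mathcal C_2.\tag{4.3}$$
In (D), this follows from Duhamel's formula, started at $t_0-4\tau$, and (2.3). In (I), apply that formula to $\chi u$, where $\chi\in C_c^\infty(B_{4R}(x_0))$ is a standard cutoff equal to $1$ on $B_{3R}(x_0)$. After integration by parts, the additional term is
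$$\iint u\,(\Gamma\Delta\chi+2\nabla_{x'}\Gamma\cdot\nabla\chi).$$
Its integrand is supported where $|x-x'|\ge R$. It is therefore at most $CA\tau R^{-n-2}\le CA\tau^{-n/2}$, which proves (4.3).

Put $b=20/\kappa$, and define $\Theta$ and $r$ by
$$\Theta=\frac{MR^N}{bE},\qquad r=R\,\Theta^{-1/(n-1)},\qquad\text{so that}\quad Mr^{n-1}=bER^{-\sigma}.$$
Take $C_*\ge2^{(n+1)/2}b$. The first condition in (4.1) gives $\Theta\ge(R^2/\tau)^{2n}\ge1$, and hence $r\le\sqrt\tau$.

By the definition of $\lambda$, we have $f(s)\le\lambda(M)^{-2/(n-1)}s^P$ for $s\ge M$. Thus (4.3) and the second condition in (4.1) give
$$g\le f(2\max\{M,V\})\le Mr^{-2}\max\{1,V/M\}^P\qquad\text{on }\mathcal C_2.$$

Let $Z=\{z\in\mathcal C_1:V(z)\ge M\}$. For $z\in Z$ we have $Q_r(z)\subset\mathcal C_2$. Lemma 6 gives $h=h(z)\ge r$ with
$$\mu(Q_h(z))\ge\kappa Mr^{1/2}h^{N-1/2}\ge\kappa Mr^{n-1}h^\sigma=20E(h/R)^\sigma.\tag{4.4}$$
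We claim that also
$$\mu(Q_h(z))\ge20Eh^2/\tau.\tag{4.5}$$
In (D), this is (4.4). In (I), the first inequality in (4.4) and $r/R\ge\Theta^{-1}$ give
$$E\ge20E\,\Theta^{1/2}(h/R)^{n-1/2}.$$
Hence $(h/R)^{2n-1}\le\Theta^{-1}\le(\tau/R^2)^{2n-1}$, that is, $h\le\tau/R$. Now (4.4) implies (4.5).

Project $\mu$ onto the time axis and apply the covering fact to the intervals $[t-h^2,t]$. By (4.5), the time projection of $Z$ has outer measure at most $\tau/4$. Choose $t_1\in(t_0-\tau,t_0)$ outside this projection.

In (I), also project by $z\mapsto|x-x_0|$ and use the intervals with centre $|x-x_0|$ and radius $h$. By (4.4), this projection of $Z$ has outer measure at most $R/2$. Choose $R_1\in(0,R)$ outside it.

By (4.3), $u\le2M$ on the parabolic boundary of $\overline B_{R_1}(x_0)\times[t_1,t_0]$ in (I), and on that of $\overline\Omega\times[t_1,t_0]$ in (D). If $u(z_0)>2M$, Lemma 5 at level $2M$ gives (4.2). Otherwise (4.2) is trivial.

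*Proof for $n=1$.* We may assume $u(z_0)>M$. Let $I=\overline U\cap[x_0-\sqrt\tau,x_0+\sqrt\tau]$. By Lemma 5, it suffices to show that the component of $\{u>M\}$ in $I\times[t_0-\tau,t_0]$ containing $z_0$ does not meet the parabolic boundary.

Suppose it does. Use parabolically rescaled coordinates in which $z_0=(0,1)$ and $\tau=1$. There is a path $\gamma$ in $I\times[0,1]$, along which $u>M$, from $(0,1)$ to $\{x=\pm1\}$ or to $\{t=0\}$. (In (D) the path cannot reach $\partial\Omega$.) After a reflection, one of two cases occurs.

1. The path ends on $x=1$. Set
$$\mathcal R=[0,1]\times[0,1],\qquad I'=[0,1],\qquad v=Me^{-\pi^2t}\sin\pi x.$$
2. The path ends on $t=0$, and $[0,3]\subset\overline U$. Set
$$\mathcal R=[\min I,3]\times[0,1],\qquad I'=[1,3],\qquad v=M\big(\Phi(x+2,t)-\Phi(x-8,t)\big).$$

In both cases $v$ is caloric and continuous on $\mathcal R$, with $0\le v\le M$. It vanishes on the parabolic boundary of $\mathcal R$, except on the bottom in case 1 and on the left side in case 2.

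We claim that $u(\cdot,1)\ge v(\cdot,1)$ on $I'$. If this failed at some $x\in I'$, the maximum principle would force the component of $\{u<v\}$ in $\mathcal R$ containing $(x,1)$ to reach the exceptional side. There would then be a path from $(x,1)$ to that side along which $u<M$.

A left-to-right crossing of a rectangle meets every top-to-bottom crossing. Applying this in $[0,1]^2$ in case 1, and in $[\min I,1]\times[0,1]$ in case 2, we see that the new path meets $\gamma$. This is impossible, so the claim holds.

In the original coordinates, $u(\cdot,t_0)\ge cM$ on an interval in $U$ of length $\sqrt\tau/2$. Therefore
$$A\ge\int_Uw\,u(t_0)\ge c'M\tau^{N/2}.$$
This contradicts (4.1) when $C_*$ is large. ∎

## 5. Proofs of the upper bounds

By (2.4), for small $t$ we may apply Proposition 7 with $t_0=t$, $\tau=t/8$, $E=E(t)$ and $A$ independent of $t$. Taking $R=\sqrt\tau$ gives a constant $C_u$ such that, for all small $t$,
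$$M\ge C_ut^{-N/2}\ \text{ and }\ \lambda(M)\ge t^{-\sigma/2}\quad\Longrightarrow\quad F(S(t))\le F(4M)+C_*E(t).\tag{5.1}$$

**Sufficiency in Theorem 1.** The integral condition makes $F$ a homeomorphism of $[0,\infty)$.

In (I), fix $R>0$ so that the closed $4R$-neighbourhood of $K$ lies in $K'$, and take $M(t)=t^{-2n-1}$. Since $\lambda(\infty)>0$ and $E(t)\to0$, both conditions in (4.1) hold for small $t$.

In (D), since $\lambda(\infty)=\infty$, we can choose a continuous function $M(t)\ge t^{-N}$, independent of $u$, with $\lambda(M(t))\ge1/t$. Then (5.1) applies for small $t$.

In both cases, for small $t$,
$$S(t)\le\psi(t):=F^{-1}\big(F(4M(t))+1\big).$$
The function $\psi$ does not depend on $u$ or $K$. ∎

**Sufficiency in Theorem 2.** We may replace $f$ by $C(1+s)^{1+2/N}$. Then $F'(s)\ge c/s$ and $\lambda(s)\ge cs^{\sigma/N}$ for $s\ge1$. So (5.1) applies with $M=C't^{-N/2}$, and it gives $S(t)=O(t^{-N/2})$.

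In (D), it follows that $u\le Ct^{-N/2}$ and $Hu\le Ct^{-N/2-1}$ for $0<t\le1/2$. By (2.2), $\int_\Omega G(x,x',t)\,dx'\le C\rho(x)/\sqrt t$. Duhamel's formula started at $t/2$ then yields
$$u(x,t)\le C\rho(x)\,t^{-(N+1)/2}.$$
The two bounds on $u$ together give (1.2). Conversely, (1.2) clearly implies $S(t)=O(t^{-N/2})$. ∎

**The upper bound in Theorem 3.** For large $s$, the function $m(s)$ is nonincreasing and tends to $0$. Also $s^{1-\alpha}\ell(s)^{n-1}$ is nondecreasing, where
$$\alpha=\tfrac12\big(n+1-q(n-1)\big)>0.$$
Put $a=t^{-N/2}$ and $k=m(a)^{-1/\alpha}$, so that $k\to\infty$ as $t\to0^+$. For small $t$ we have $m(a)\le1$, and hence
$$\lambda(ka)\ge k^\alpha a\,\ell(a)^{n-1}=k^\alpha a^{\sigma/N}m(a)^{(n-1)/N}\ge t^{-\sigma/2}.$$
Thus (5.1) applies with $M=ka$. Finally,
$$F(4ka)-F(a)=\int_a^{4ka}m(s)\frac{ds}s\le m(a)\log\big(4m(a)^{-1/\alpha}\big)\longrightarrow0.\qquad∎$$

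**The upper bound in Theorem 4.** Fix $(x,t)\in\Omega\times(0,1/2)$. Apply the *interior* version of Proposition 7 at this point, with
$$R=\sqrt\tau=\tfrac18\big(\rho(x)\wedge\sqrt t\big).$$
On $B_{4R}(x)$ we have $\rho\ge\rho(x)/2$. The *Dirichlet* version of (2.4) therefore allows us to take
$$E=2E(t)/\rho(x),\qquad A=C/\rho(x)\ge E.$$

With $N=n$, we have $\lambda(s)\ge cs^{1/n}$ and $F'(s)\ge c/s$ for $s\ge1$. For large $C'$, the level $M=C'R^{-n}(A+E^n)$ is at least $1$ and satisfies (4.1). Since $E^n\le AE^{n-1}\le CAe^E$, we obtain
$$u(x,t)\le4Me^{CE}\le C''AR^{-n}e^{C''E}.$$
This is the stated estimate, with $\varepsilon(t)=2C''E(t)$. ∎

## 6. Construction of large solutions

All the examples come from one construction. A source placed in one cylinder raises $u$ enough to permit a source in the next cylinder. In (I) we assume $0\in\Omega$, take $K=\{0\}$, and construct solutions on all of $\mathbb R^n\times(0,1)$.

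### 6.1. Relays

Let $L=L(n)\ge1$ be the constant fixed in the proof of Lemma 8. A *relay* is a finite sequence $(x_k,R_k,M_k)_{k=0}^J$, with $J\ge1$ and $M_k\ge s_0$, such that
$$R_k/4\le R_{k+1}\le2R_k,\qquad M_{k+1}\le2M_k,\qquad R_k\ge L\,\ell(M_k),\tag{6.1}$$
and such that the following geometric condition holds.

* In (I), $|x_{k+1}-x_k|\le R_k$.
* In (D), the balls $B_{2R_k}(x_k)$ lie in $\Omega$, and of any two consecutive balls one contains the other.

The *end time* and the *cost* of the relay are
$$T=\sum_{k=1}^JR_k^2\qquad\text{and}\qquad\sum_{k=0}^JM_kR_k^n\,\widehat w(x_k),$$
where $\widehat w(x)=e^{-|x|}$ in (I) and $\widehat w=\rho$ in (D). Note that $R_k^2\le16T$ for all $k\ge0$.

**Lemma 8.** Suppose a sequence of relays has summable costs and end times tending to $0$. Then there is a solution $u\in C^\infty(X\times(0,1))$ such that $u(x_J,T)\ge M_J$ for every relay in some subsequence.

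*Proof.* Fix a nonzero $\phi\in C_c^\infty(B_1(0)\times(\frac14,\frac12))$ with $0\le\phi\le1$. For one relay, put $t_0=-R_0^2$ and $t_{k+1}=t_k+R_k^2$. Thus $t_1=0$ and $t_{J+1}=T$. For $0\le k\le J$, define
$$Z_k=\overline B_{R_k}(x_k)\times[t_k,t_{k+1}],\qquad g_k(x,t)=\frac{L^2M_k}{R_k^2}\,\phi\Big(\frac{x-x_k}{R_k},\frac{t-t_k}{R_k^2}\Big).$$
By (6.1), $g_k\le f(M_k)$.

If $z\in Z_{k+1}$ and $z'\in\operatorname{supp}g_k$, then $R_k^2/2\le t-t'\le5R_k^2$, and
$$\Gamma(z,z')\ge c(n)R_k^{-n}.$$
In (I), this holds because $|x-x'|\le4R_k$. In (D), bound $G$ from below by the Dirichlet kernel of the larger of the two consecutive balls. That ball has radius between $2R_k$ and $4R_k$, and both $x$ and $x'$ are at distance at least $R_k/4$ from its boundary. The bound then follows from scaling and the positivity of the heat kernel of the unit ball.

We can therefore fix $L=L(n)$ so large that
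$$\Gamma g_k\ge2M_k\ge M_{k+1}\qquad\text{on }Z_{k+1}.\tag{6.2}$$

The source $g_0$ is supported in negative time. The other sources have disjoint time supports contained in $[R_1^2/4,T]$. Pass to a subsequence of relays for which these intervals are disjoint and lie in $(0,1)$. Let $g$ be the sum of all their sources, and put $u=\Gamma g$. Summability of the costs gives $\iint\widehat w\,g<\infty$.

Fix $\epsilon>0$. Only finitely many sources meet $\{t\ge\epsilon\}$, and each is smooth and compactly supported in $X\times\mathbb R$. For $z'$ in the support of any other source, $2\epsilon\le t\le1$, and $x$ in a bounded set, we have
$$\Gamma(z,z')\le Ce^{-|x'|}\ \text{ in (I)},\qquad\Gamma(z,z')\le C\rho(x)\rho(x')\ \text{ in (D)}.$$
The potentials of these other sources thus form a uniformly convergent series of caloric functions there. Consequently $u$ is smooth for $0<t<1$ and satisfies $Hu=g$. In (D), it vanishes continuously on the lateral boundary.

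At a point with $t>0$ and $g>0$, exactly one source $g_k$ is nonzero, and $k\ge1$. By (6.2), $u\ge M_k$ at that point. Hence
$$Hu=g_k\le f(M_k)\le f(u).$$
This proves (1.1). Finally, $(x_J,T)\in Z_J$, so (6.2) gives $u(x_J,T)\ge M_J$. ∎

If $\partial\Omega$ is smooth, the Dirichlet solutions just constructed are smooth up to the lateral boundary, by linear regularity theory.

Unless stated otherwise, we use the *standard centres*. These are $x_k=0$ in (I) and $x_k=x^*+2R_k\xi$ in (D), where $x^*\in\partial\Omega$ is fixed and $\xi$ is the inner unit normal at $x^*$. For small $T$, the geometric condition follows from the interior ball property. The cost is then at most $2\Sigma$, where
$$\Sigma=\sum_{k=0}^JM_kR_k^N.$$

### 6.2. Climbing relays

Given $M_0\ge s_0$, $R_0\ge L\ell(M_0)$ and $J\ge1$, set
$$M_k=2^kM_0,\qquad R_{k+1}=\max\{R_k/4,\ L\ell(M_{k+1})\}.$$
Condition (6.1) follows from (2.1). Moreover,
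$$M_{k+1}R_{k+1}^N\le\tfrac12M_kR_k^N+L^Nm(M_{k+1}).$$
Sum over $k$ and use (2.1). Since also $R_k\le(\Sigma/M_k)^{1/N}$, we obtain
$$\Sigma\le2M_0R_0^N+C\,[F(M_J)-F(M_0)],\qquad\frac{R_0^2}{16}\le T\le C\Big(\frac\Sigma{M_0}\Big)^{2/N}.\tag{6.3}$$

### 6.3. Completion of the proofs

In each argument below we construct, for every large $j$, a relay of cost $O(2^{-j})$, with end times tending to $0$. Lemma 8 then supplies the required solution.

**Necessity of the integral conditions in Theorem 1.** Suppose $F(\infty)<\infty$, and let $\psi$ be any positive continuous function. By (2.1), $m(s)\to0$.

Use a climbing relay with $R_0=L\ell(M_0)$. By (6.3), we can choose $M_0\ge j$ so large that $\Sigma\le2^{-j}$ and $T\le2^{-j}$ for *every* $J$. Then choose $J$ so that
$$M_J\ge j\max_{[R_0^2/16,\,1/2]}\psi.$$
The resulting solution satisfies $S(T)\ge j\psi(T)$ along a subsequence. So $\psi$ is not an a priori bound.

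**Necessity of the pointwise conditions in Theorem 1.** If the pointwise condition fails, then $n\ge2$ and there is a sequence of levels $M\to\infty$ along which $M\ell(M)^{n-1}$ tends to $0$ in (I), or stays bounded in (D). In both cases $R:=L\ell(M)\to0$ along this sequence.

Given $\psi$ and $j$, choose such a level with
$$R^2\le2^{-j},\qquad M\ge j\max_{[2^{-j},\,2^{1-j}]}\psi.$$
Set $M_k=M$, $R_k=R$ and $J=\lceil2^{-j}/R^2\rceil$. Then $2^{-j}\le T\le2^{1-j}$.

In (I), let the spike travel to the origin by taking $x_k=(J-k)Re_1$, where $e_1$ is a unit vector. The cost is at most
$$MR^n\sum_{i\ge0}e^{-iR}\le CMR^{n-1}.$$
This is at most $2^{-j}$ if $M$ is taken far enough along the sequence.

In (D), let the spike stay next to the boundary by using the standard centres. The cost is at most
$$2(J+1)MR^{n+1}\le4T\,MR^{n-1}\le C2^{-j}.$$

In both cases $S(T)\ge j\psi(T)$ along a subsequence. This completes the proof of Theorem 1. ∎

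**Necessity in Theorem 2.** If $f(s)\ne O(s^{1+2/N})$, then $\liminf_{s\to\infty}m(s)=0$. Use a climbing relay with $J=2j$. By (2.1),
$$F(M_J)-F(M_0)\le2^{J(1+N/2)}m(M_0).$$
Choose $M_0\ge j$ so that both this quantity and $L^Nm(M_0)$ are at most $2^{-j}$. Define $R_0$ by $M_0R_0^N=2^{-j}$, so that $R_0\ge L\ell(M_0)$. By (6.3), $\Sigma\le C2^{-j}$, $T\to0$, and
$$M_JT^{N/2}\ge2^{2j}\,4^{-N}M_0R_0^N=4^{-N}2^j\longrightarrow\infty.$$
Thus $S(t)\ne O(t^{-N/2})$ for the resulting solution. ∎

**Sharpness in Theorem 3.** Put $\epsilon=2^{-j}$. Take $M_0$ so large that $L^Nm(M_0)\le\epsilon$, and define $R_0$ by $M_0R_0^N=\epsilon$. Use the climbing relay with the least $J$ such that $F(M_J)-F(M_0)\ge\epsilon$.

Since $m$ is nonincreasing at these levels, $F(M_J)-F(M_0)\le2\epsilon$. By (6.3), $\Sigma\le C\epsilon$ and $R_0^2/16\le T\le CR_0^2$. In particular $T^{-N/2}\le4^NM_0/\epsilon$, and so
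$$F(T^{-N/2})-F(M_0)\le m(M_0)\log(4^N/\epsilon).$$
As $M_0\to\infty$ with $\epsilon$ fixed, the right side, $T$ and $\omega(T)$ all tend to $0$. Choose $M_0$ so that all three are at most $\epsilon/2$. Then
$$F(M_J)\ge F(M_0)+\epsilon\ge F(T^{-N/2})+\omega(T).\qquad∎$$

**Sharpness in Theorem 4.** Here $\ell(s)=s^{-1/n}$ for $s\ge s_0$. Choose $y\in\Omega$ with $\delta:=\rho(y)\le2^{-j}$ small, and set
$$x_k=y,\qquad R_k=2^{-k/n}\,\frac\delta2,\qquad M_k=(L/R_k)^n,\qquad J=\lceil2^{-j}/\delta\rceil.$$
This is a relay for (D). Its end time satisfies $T\asymp\delta^2$, and its cost is
$$(J+1)L^n\delta\le3L^n2^{-j}.$$
Take $\delta$ so small that $\omega(T)\le2^{-j}\log2$. Then
$$M_J\ge2^J\ge\exp\big(\omega(T)/\rho(y)\big),$$
and Lemma 8 completes the proof. ∎
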